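\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Knot contact homology and string homology]{A short proof that knot contact homology is string homology in degree zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\str}{\mathrm{string}}
\newcommand{\cont}{\mathrm{contact}}
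\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{abstract}
Cieliebak, Ekholm, Latschev and Ng showed that a count of holomorphic disks in $T^*\R^3$, with boundary on the zero section and on the conormal bundle of a knot, identifies knot contact homology with string homology in degree zero. We give a short proof of this theorem, over the integers and with noncommuting coefficients. We filter by the length of the longest string, which reduces the topological part to classical Morse theory for sections of a covering space. In the analytic part we divide a disk by the square root of a polynomial near its corners. This removes the corners, and the implicit function theorem then describes how they collide. Only moduli spaces of dimension at most one occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a framed oriented knot in $Q=\R^3$. Its conormal bundle $L_K$ is a Lagrangian submanifold of $T^*Q$. It meets the zero section cleanly along $K$, and it meets the unit cotangent bundle $S^*Q$ in a Legendrian torus $\Lambda_K$. The Legendrian contact homology of this torus is the \emph{knot contact homology} $H^\cont_*(K)$. We use the version of \cite{CELN}: the ground ring is $\Z$, the variable $U$ is set to $1$, and the longitude $\lambda$ and meridian $\mu$ commute with each other but not with Reeb chords.

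The degree zero part was first identified in two stages. Ng \cite{Ng1,Ng2} showed that a combinatorial model for it is the cord algebra, and Ekholm, Etnyre, Ng and Sullivan \cite{EENS} verified the model by computing flow trees. Cieliebak, Ekholm, Latschev and Ng then found a geometric isomorphism. The boundary of a holomorphic disk on $L_K\cup Q$ is a loop that switches between the two Lagrangians along $K$. Such loops, modulo skein relations, form the \emph{string homology} $H_0^\str(K)$. This paper gives a short proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{CELN}}]\label{thm:main}
Let $K\subset\R^3$ be a framed oriented knot. Counting punctured holomorphic disks in $T^*\R^3$ with boundary on $L_K\cup\R^3$ defines a ring isomorphism
\[
\Phi\colon H_0^\cont(K)\longrightarrow H_0^\str(K)
\]
that sends $\lambda$ to $\lambda$ and $\mu$ to $\mu$.
\end{theorem}

The proof in \cite{CELN} constructs a chain complex of broken strings, and a chain map into it from compactified moduli spaces of dimension up to two. It then deforms chains of strings to piecewise linear ones, to linear ones, and finally to binormal chords. We keep the map $\Phi$ and the strategy, which goes back to \cite{CL}, of comparing the two sides by length. Two observations replace the rest.

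The first is topological. Cutting a string at a point of $K$ produces two shorter strings, so we filter by the length of the \emph{longest} string rather than by total length. Once the ends are trimmed, the gain from cutting is uniform. In a small window of lengths the quadratic term of the skein relation is therefore already known, and the relation just describes the sections of a covering space. Morse theory says when such a section extends. No chain complex of strings is needed.

The second is analytic. Near $K$ the normal component of a disk has the form $\sqrt{P}\,w$, where the roots of the real polynomial $P$ are the corners. With $w$ as the unknown the boundary condition is smooth, and the equation depends smoothly on $P$ even when two roots collide or leave the real axis. The implicit function theorem then shows that the one-dimensional moduli space is a trivalent graph, on which the skein relation is Kirchhoff's law. The same description gives the signs. No gluing at corners is needed.

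\smallskip
{\bf Results used.}
No result of \cite{CELN} is used. Like that paper, we quote the compactness theorem and the index formula of \cite{CEL}. We also quote the foundations of Legendrian contact homology, including gluing and coherent orientations at Reeb chords. These inputs are stated in \eqref{eq:dim} and in Theorems~\ref{thm:compact} and~\ref{thm:glue}. We do not construct the higher degree chain map of \cite{CELN}, which is not part of Theorem~\ref{thm:main}.

\smallskip
{\bf Related work.}
The length estimate and the role of trivial half-strips come from \cite{CL,CELN}. Squaring the normal component is a device of \cite{CEL}, and $\sqrt{z(z-\eps)}$ appears in \cite{CELN} as an approximate model for a collision; here the factorization is exact and serves as a chart. Lemma~\ref{lem:cover} is an integration argument of the kind familiar from Vassiliev theory, and corresponds to the identity $\delta_Q^2=0$ of \cite{CELN}. Lemma~\ref{lem:trivial} is modelled on the automatic transversality argument of Abbondandolo and Schwarz \cite{AS}. Lemma~\ref{lem:regular} follows Dimitroglou Rizell \cite{DR1} and the argument of Dragnev and Bourgeois presented in \cite{W}. Morse models of cord algebras are studied by Petrak \cite{Pe} and Poppr \cite{Po}. Okamoto \cite{Ok} extends the method of \cite{CELN} to high codimension, and Okamoto and Poppr \cite{OP} adapt its proof to a version of the theorem over $\Z/2$.

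\smallskip
{\bf Organization of the paper.}
Section~\ref{sec:string} defines string homology and its filtration, and Section~\ref{sec:morse} computes how the filtered rings change with the length. Section~\ref{sec:map} defines $\Phi$ and states the properties of moduli spaces from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:iso}. These properties are proved in Sections~\ref{sec:disks} and~\ref{sec:compact}.

\section{String homology in degree zero}\label{sec:string}

A \emph{binormal chord} is an oriented segment that is perpendicular to $K$ at both ends. Both rings in Theorem~\ref{thm:main} are isotopy invariants. We may therefore assume that $K$ is real analytic, that its binormal chords are nondegenerate critical points of the distance function on $K\times K$, and that they meet $K$ only at their ends. There are finitely many of them.

Let $d$ be the distance from $K$. Fix $\delta>0$ such that $\{d<3\delta\}$ is a tubular neighborhood; then every binormal chord has length at least $6\delta$. Put
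\[
N=\{d\le\delta\},\qquad N^*=N\setminus K,\qquad G=\pi_1(N^*,x_0)=\la\lambda,\mu\ra\cong\Z^2,
\]
where $x_0\in\p N$ is a base point.

\subsection{Broken strings}

A \emph{broken string} is a loop
\[
\bs=(\beta_0,\sigma_1,\beta_1,\dots,\sigma_\ell,\beta_\ell),\qquad \ell\ge0,
\]
based at $x_0$ and with a fixed velocity there. It is made of $C^1$ paths $\beta_i$ in $N$ and $\sigma_i$ in $Q$, called \emph{$N$-strings} and \emph{$Q$-strings}. The $2\ell$ points where consecutive strings meet are the \emph{switches}, and they lie on $K$. The component of the velocity normal to $K$ is required to be continuous at a switch from $N$ to $Q$, and to change sign at a switch from $Q$ to $N$. The broken string is \emph{generic} if these normal components are nonzero and it meets $K$ only at its switches.

A \emph{crossing} of a path is an interior point at which it meets $K$ with nonzero normal velocity $v$. The path can be pushed off $K$ near a crossing so that it goes round $K$ by a negative or by a positive half-turn. We denote the results by subscripts $-$ and $+$; the second is the first with a meridian $\mu$ inserted.

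Suppose that $\bs$ is generic except for one crossing. Let $\bs_\vee$ be obtained by inserting at the crossing a \emph{spike}, that is, a short normal segment traversed out and back. The spike is an $N$-string in direction $-v$ if the crossing is on a $Q$-string, and a $Q$-string in direction $v$ if it is on an $N$-string.

\begin{definition}
The ring $H_0^\str(K)$ is the free abelian group on homotopy classes of generic broken strings, with concatenation as product, modulo the relations
\begin{equation}\label{eq:skein}
\bs_--\bs_+=\bs_\vee .
\end{equation}
\end{definition}

This is the definition of \cite[\S2.1]{CELN}: homotopies and \eqref{eq:skein} are the relations given by one-parameter families with at most one crossing. The overall sign of $\bs_\vee$ is a convention, reversed by $\bs\mapsto(-1)^\ell\bs$.

\subsection{Cords and the length filtration}

From now on a \emph{path} is a $C^1$ map $\sigma\colon[0,1]\to Q$ with both ends in $N^*$, together with a \emph{marking}. A marking is a pair of homotopy classes of arcs in $N^*$, from $x_0$ to $\sigma(0)$ and from $\sigma(1)$ to $x_0$. The group $G$ acts on markings from both sides. Paths carry the $C^1$ topology, and markings are carried along in families. A \emph{cord} is a path that misses $K$. A cord inside $\{d<3\delta\}$ is closed up by its marking to an element $g(\sigma)\in G$. With $L$ denoting length, put
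\[
\bar L(\sigma)=d(\sigma(0))+L(\sigma)+d(\sigma(1)).
\]
Since $d$ is $1$-Lipschitz, $\bar L$ does not increase on passing to a subpath.

\begin{definition}
For $0<r\le\infty$, the ring $\CC^r$ is generated by $\Z G$ and by symbols $[\sigma]$ for the cords with $\bar L(\sigma)<r$, subject to the following relations.
\begin{itemize}
\item[(C1)] The symbol $[\sigma]$ is locally constant in $\sigma$, and $[g\sigma h]=g[\sigma]h$ for $g,h\in G$.
\item[(C2)] If $\sigma$ is constant, then $[\sigma]=g(\sigma)(1-\mu)$.
\item[(C3)] If $\bar L(\sigma)<r$ and $\sigma$ meets $K$ only at one crossing, then
\[
[\sigma_-]-[\sigma_+]=[\sigma'][\sigma''].
\]
\end{itemize}
Here $\sigma'$ and $\sigma''$ are the parts of $\sigma$ before and after a short arc around the crossing. The end of $\sigma'$ is marked by any arc to $x_0$. The start of $\sigma''$ is marked by the reverse of this arc, followed by the short arc of $\sigma_-$. By (C1) the product does not depend on these choices.
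\end{definition}

Each generator and each relation of $\CC^r$ already occurs for some $r'<r$. Hence $\CC^r$ is the direct limit of the $\CC^{r'}$ with $r'<r$.

A \emph{trimming} of a cord is obtained by deleting an initial and a final arc that lie in $N^*$, carrying the marking along. By (C1), trimming does not change the symbol.

Let $\bs$ be a generic broken string whose $Q$-strings are shorter than $r$. Delete a small neighborhood of each switch. Reconnect the loop in $N^*$ by a short radial arc at each switch from $Q$ to $N$, and by a negative half-turn at each switch from $N$ to $Q$. The $Q$-strings have become cords with $\bar L<r$. Once they are marked, the rest of the loop defines elements $g_i\in G$, and
\[
\la\bs\ra=g_0[\sigma_1]g_1\cdots[\sigma_\ell]g_\ell\in\CC^r
\]
is independent of the choices.

\begin{lemma}\label{lem:cords}
If $\bs$ is generic except for one crossing and its $Q$-strings are shorter than $r$, then $\la\bs_-\ra-\la\bs_+\ra=\la\bs_\vee\ra$ in $\CC^r$. The map $\bs\mapsto\la\bs\ra$ induces an isomorphism $H_0^\str(K)\cong\CC^\infty$.
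\end{lemma}

\begin{proof}
For a crossing on a $Q$-string, our choice of half-turn makes the asserted relation (C3), multiplied on both sides by words. For a crossing on an $N$-string, $\la\bs_+\ra$ and $\la\bs_\vee\ra$ arise from $\la\bs_-\ra$ by inserting $\mu$, respectively the symbol of a constant cord with $g=1$. So in this case the relation is (C2).

Given a cord, prolong it radially to $K$ at both ends. Use its markings, prolonged in the same way, as $N$-strings, and add a positive half-turn to the first so that the switching rule holds. After smoothing we get a generic broken string with value $[\sigma]$, and its homotopy class is locally constant in $\sigma$. Every generic broken string is homotopic to a product of such strings and of loops in $N^*$: straighten it near the switches and pull each $N$-string through $x_0$. Thus $\la\,\cdot\,\ra$ identifies the ring of homotopy classes with the ring defined by (C1) alone. By the first paragraph, it matches \eqref{eq:skein} with (C2) and (C3).
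\end{proof}

\begin{lemma}\label{lem:base}
For $r\le6\delta$ we have $\CC^r=\Z G$.
\end{lemma}

\begin{proof}
Every point of a path satisfies $2d\le\bar L$, so all paths concerned lie in $\{d<3\delta\}$. Let $\sigma$ be a cord. Replace $\sigma|_{[0,t]}$ by the radial segment that ends at $\sigma(t)$ and starts at distance $\min(\delta,d(\sigma(t)))$ from $K$. This does not increase $\bar L$. After rounding the corner, it gives a deformation of $\sigma$ to a constant cord through cords with $\bar L<r$. Hence $[\sigma]=g(\sigma)(1-\mu)$. Conversely this formula satisfies (C1)--(C3), because $g(\sigma_+)=\mu g(\sigma_-)$ and $g(\sigma_-)=g(\sigma')g(\sigma'')$.
\end{proof}

\section{Morse theory for cords}\label{sec:morse}

An arc that meets $K$ only at its ends, and is not tangent to $K$ there, becomes a cord when we cut off short end pieces and choose a marking. We use the same letter for this cord. In particular each binormal chord $a$ has a symbol $[a]$.

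A \emph{descending family} at a binormal chord $b$ is a smooth family of immersed arcs $\sigma_\theta$ with ends on $K$, defined for $\theta$ near $0$, such that
\[
\sigma_0=b,\qquad L(\sigma_\theta)\le L(b)-c_0\theta^2\quad\text{for some }c_0>0 .
\]
We mark such a family continuously.

\begin{prop}\label{prop:morse}
Let $r\ge6\delta$. Choose a marking of each index zero chord of length $r$, and a marked descending family at each index one chord of length $r$. Fix a small $\theta_0>0$. Then for all small $\eps>0$ the ring $\CC^{r+\eps}$ is obtained from $\CC^{r-\eps}$ by
\begin{itemize}
\item freely adjoining the generator $[a]$ for each index zero chord of length $r$, and
\item imposing the relation $[\sigma_{\theta_0}]=[\sigma_{-\theta_0}]$ for each index one chord of length $r$.
\end{itemize}
\end{prop}

To prove this, fix $\eps<\delta/2$ and a ring homomorphism $f\colon\CC^{r-\eps}\to R$. We will determine all its extensions to $\CC^{r+\eps}$. We write $f(\sigma)$ for $f([\sigma])$, and let $G$ act on $R$ through $f$.

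\subsection{A covering space}

Consider the spaces of paths, which are allowed to meet $K$,
\[
Z=\{\sigma : L(\sigma)<r+\eps-2\delta\},\qquad Z_0=\{\sigma\in Z:\bar L(\sigma)<r-\eps\}.
\]
On $Z$ we have $\bar L<r+\eps$. If $\sigma\in Z$ is cut at a crossing, then each piece has one end next to $K$, and so
\[
\bar L(\sigma'),\ \bar L(\sigma'')\le L(\sigma)+\delta<r-\eps .
\]
Thus $f$ is already defined on both pieces. A \emph{solution} on an open set $O\subset Z$ is a locally constant $R$-valued function $\varphi$ on the cords in $O$ such that
\[
\varphi(\sigma_-)-\varphi(\sigma_+)=f(\sigma')f(\sigma'')
\]
for every $\sigma\in O$ that meets $K$ only at one crossing. For example, $f$ is a solution on $Z_0$.

\begin{lemma}\label{lem:cover}
On a simply connected open subset of $Z$, a solution exists and is unique up to an additive constant. Hence the solutions are the sections of a covering space of $Z$.
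\end{lemma}

\begin{proof}
Along a generic smooth one-parameter family, the change of $\varphi$ is prescribed as a signed sum of jumps $f(\sigma')f(\sigma'')$. We must show that this sum vanishes around the boundary of a generic smooth disk of paths.

The ends of our paths stay off $K$. Meeting $K$ is a condition of codimension one, and meeting it tangentially or three times has codimension three. So the paths that meet $K$ form a compact immersed cooriented curve in the disk, with transverse double points. By (C1) for $f$, the jump is constant between double points.

At a double point the path has two crossings, which cut it into pieces $\sigma^1,\sigma^2,\sigma^3$. By (C3) for $f$, the jump at the first crossing drops by $f(\sigma^1)\bigl(f(\sigma^2)f(\sigma^3)\bigr)$ when the second crossing passes from $-$ to $+$. The jump at the second drops by $\bigl(f(\sigma^1)f(\sigma^2)\bigr)f(\sigma^3)$ when the first passes from $-$ to $+$. These are equal, so the four jumps around the double point cancel. The sum around the boundary is therefore zero.
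\end{proof}

\begin{lemma}\label{lem:trim}
Restriction is a bijection from the extensions of $f$ to $\CC^{r+\eps}$ onto the $G\times G$-equivariant solutions on $Z$ that agree with $f$ on $Z_0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a path with $\bar L(\sigma)<r+\eps$. If $\sigma\notin Z$, delete at each end $x$ with $d(x)<\delta$ an arc of length slightly less than $\delta-d(x)$. The deleted arcs lie in the interior of $N$, and they are disjoint since $L(\sigma)>4\delta$. The remainder $\sigma|_{[t_0,t_1]}$ lies in $Z$. If $\sigma\in Z$, take $t_0=0$ and $t_1=1$. In either case the same $t_0,t_1$ serve for all paths near $\sigma$.

So every cord with $\bar L<r+\eps$ has a trimming in $Z$, and restriction is injective. Conversely, given a solution $\varphi$ as in the statement, let $\tilde f(\sigma)$ be the value of $\varphi$ on such a trimming. By trimming further, any two trimmings in $Z$ can be joined through trimmings in $Z$. Hence $\tilde f$ is well defined and invariant under trimming. It satisfies (C1), and it agrees with $f$ where $\bar L<r-\eps$. In particular it satisfies (C2).

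It remains to check (C3) for a path $\sigma$ with its crossing at time $t$. We may take $t_0,t_1\ne t$. If $t_0<t<t_1$, then (C3) is the equation for $\varphi$ at $\sigma|_{[t_0,t_1]}$. If $t<t_0$, the trimmings of $\sigma_\pm$ differ only in their markings, and $\tilde f(\sigma_+)=\mu\tilde f(\sigma_-)$. Moreover $\sigma'$ lies in $N^*$, and we may mark it so that $g(\sigma')=1$. Then $\tilde f(\sigma')=1-\mu$, and $\sigma''$ is a trimming of $\sigma_-$. Therefore
\[
\tilde f(\sigma_-)-\tilde f(\sigma_+)=(1-\mu)\tilde f(\sigma_-)=\tilde f(\sigma')\tilde f(\sigma'').
\]
The case $t>t_1$ is symmetric.
\end{proof}

\subsection{The space of segments}

On $N^*\times N^*$ define
\[
F(x,y)=d(x)+|x-y|+d(y),\qquad \tau(x,y)=2\delta-d(x)-d(y)\ge0,
\]
and put
\[
B=\{F+\tau<r+\eps\},\qquad B_0=B\cap\{F<r-\eps\}.
\]
The linear homotopy from a path to the segment with the same ends never exceeds the length of the path. So $(Z,Z_0)$ deformation retracts onto its marked segments, which form a $G\times G$-covering of $(B,B_0)$. Note that $B\setminus B_0$ lies in the compact set $\{|F-r|\le\eps,\ \tau\le2\eps\}$, near which $F$ is smooth.

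Let $e$ be the unit vector from $x$ to $y$, and let $n=\nabla d$. Then
\[
-\nabla F=(e-n_x,\,-e-n_y).
\]
Taking inner products with $n_x$, $n_y$ and $e$ shows that
\begin{equation}\label{eq:mono}
d(x),\ d(y)\text{ and }|x-y|\text{ are all nonincreasing along }-\nabla F.
\end{equation}
The critical points of $F$ are the pairs that lie on a binormal chord $a$, near its respective ends, and there $F=L(a)$.

To find the Hessian, consider $|k-x|+|x-y|+|y-k'|$, where $k,k'\in K$ and $x,y$ vary in planes perpendicular to $a$. This function has a nondegenerate minimum in $(k,k')$, with value $F(x,y)$. It also has a nondegenerate minimum in $(x,y)$, with value $|k-k'|$. Hence $F$ is nondegenerate on these planes, with the same index as $a$. For $L(a)=r$, the Morse lemma with parameters now gives coordinates $(\zeta_+,\zeta_-,d(x),d(y))$ near the critical point with $\tau=0$, in which
\[
F=r+|\zeta_+|^2-|\zeta_-|^2,\qquad \zeta_-\in\R^{\ind(a)}.
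\]
Put $U_a=\{|\zeta_+|<\eta,\ |\zeta_-|<2\eta,\ \tau<\eta\}$. We take $\eta$ so small that the $U_a$ have disjoint closures and the segments in them miss $K$.

\begin{lemma}\label{lem:cells}
For small $\eps$, the inclusion of $B_0\cup\bigcup_a(B\cap U_a)$ into $B$ is a homotopy equivalence. Each $B\cap U_a$ is contractible, and $B_0\cap U_a$ deformation retracts onto a sphere in the $\zeta_-$-space.
\end{lemma}

\begin{proof}
The vector field $(-\zeta_+,\zeta_-,0,0)$ also has property \eqref{eq:mono}. Patch it with $-\nabla F$ so that the result equals the model field on each $U_a$, and cut off outside a neighborhood of $\{F=r,\ \tau=0\}$. By \eqref{eq:mono}, the forward flow is defined and preserves $B$ and $B_0$.

If $\eps<\eta^2$, a trajectory in $B$ can leave $U_a$ only after entering $B_0$. So the union in the statement is also preserved. For small $\eps$, the function $F$ decreases at a uniform rate on the complement of this union in $B$. Hence the flow for a large time maps $B$ into the union, which proves the first claim.

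Increasing $d(x)$ and $d(y)$ to $\delta$ at fixed $\zeta_\pm$ retracts $B\cap U_a$ and $B_0\cap U_a$ onto the subsets of $U_a\cap\{\tau=0\}$ where $|\zeta_+|^2-|\zeta_-|^2$ is less than $\eps$, respectively $-\eps$. The first is star-shaped, and the second retracts onto a sphere in $\{\zeta_+=0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:morse}]
Sections of a covering space restrict bijectively along a homotopy equivalence. On each lift of $B\cap U_a$ a solution is simply a constant. By the three lemmas, an extension of $f$ thus amounts to one element of $R$ for each chord $a$ of length $r$. This element is the value on a chosen lift of $B\cap U_a$, and it must agree with $f$ over $B_0\cap U_a$. Equivariance determines the values on the other lifts.

If $\ind(a)=0$, then $B_0\cap U_a$ is empty, and the value on $[a]$ is arbitrary. If $\ind(a)=2$, then $B_0\cap U_a$ is connected, so there is exactly one choice. If $\ind(a)=1$, it has two components, distinguished by the sign of $\zeta_-$. Then there is one choice if $f$ has the same value on both components, and none otherwise.

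In the last case, remove an arc of length $\delta$ from each end of $\sigma_\theta$. The new ends $(x_\theta,y_\theta)$ depend smoothly on $\theta$, and they lie in $B\cap U_a$ for $|\theta|\le\theta_0$. We have $F(x_\theta,y_\theta)\le r-c_0\theta^2$, so $|\zeta_-|\ge\sqrt{c_0}\,|\theta|$. Since $\zeta_-$ is differentiable and vanishes at $\theta=0$, it changes sign there. For $\eps<c_0\theta_0^2$ the parameters $\pm\theta_0$ therefore give points in the two components of $B_0\cap U_a$. The trimmed cords are close to $a$, so they straighten to segments without meeting $K$. The condition is thus $f(\sigma_{\theta_0})=f(\sigma_{-\theta_0})$.

This is the universal property of the ring described in the proposition.
\end{proof}

\section{The map from contact homology to string homology}\label{sec:map}

\subsection{Legendrian contact homology}

Identify $T^*Q$ with $\C^3$ by $(q,p)\mapsto q-ip$. Off the zero section put $\alpha=p\,dq/|p|$ and $\xi=\ker\alpha\cap\ker d|p|$. Let $\pi_\xi$ be the projection onto $\xi$ along the plane spanned by $p\,\p_p$ and $p\,\p_q$. Fix a positive function $\rho$ with $\rho(t)=1$ near $0$ and $\rho(t)=t$ for $t\ge1$, and define $J_\rho$ by $J_\rho\p_{q_j}=-\rho(|p|)\p_{p_j}$.

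\begin{definition}
An almost complex structure $J$ on $T^*Q$ is \emph{admissible} if
\begin{itemize}
\item it equals $J_\rho$ on the span of $p\,\p_p$ and $p\,\p_q$, preserves $\xi$, and is compatible with $d\alpha$ on $\xi$;
\item it equals $J_\rho$ near $Q$ and for large $|q|$;
\item it is invariant under fiberwise dilation for large $|p|$.
\end{itemize}
It is \emph{regular} if the moduli spaces of disks with one positive puncture in $\R\times S^*Q$, and the moduli spaces of Section~\ref{ss:chart}, are cut out transversely.
\end{definition}

Regular structures exist by Lemma~\ref{lem:regular}. We fix any one of them.

The Reeb chords of $\Lambda_K$ are the lifts of the binormal chords. We use the same letter $a$ for a Reeb chord and for its projection, oriented against the Reeb flow. The action of $a$ is $L(a)$, and its degree is $|a|=\ind(a)\in\{0,1,2\}$ \cite{EENS}.

By rescaling fibers, with no change near $p=0$, we identify $L_K$ with the interior of $N$ and $\Lambda_K$ with $\p N$. They inherit spin structures from $Q$. (Other spin structures on $\Lambda_K$ only change the signs of $\lambda$ and $\mu$ \cite{EESor}.) Join the ends of all Reeb chords to $x_0$ by capping paths in $\Lambda_K$.

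The contact homology algebra is freely generated by $\Z G$ and the Reeb chords \cite{EES,EESor,DR2,Ka}. For $|b|=1$ its differential is
\begin{equation}\label{eq:diff}
\p b=\sum_v\sgn(v)\,g_0a_1g_1\cdots a_mg_m .
\end{equation}
Here $v$ runs over the disks in $\R\times S^*Q$, rigid up to translation, with positive puncture $b$ and negative punctures $a_1,\dots,a_m$ of degree zero. The $g_i\in G$ are the capped boundary arcs of $v$. By Stokes' theorem, $L(a_i)<L(b)$. No chord has negative degree, so $H_0^\cont(K)$ is the ring generated by $\Z G$ and the degree zero chords, modulo the elements \eqref{eq:diff}.

\subsection{Switching boundary conditions}

Let $\HH$ be the closed upper half plane. A \emph{disk at $a$} is a continuous map $u\colon\HH\to T^*Q$, holomorphic in the interior, with $u(\R)\subset L_K\cup Q$ and with a positive puncture at $\infty$ asymptotic to $a$. Disks that differ by an affine map of $\HH$ are identified. We write $\MM(a)$ for the space of all disks at $a$.

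If the Reeb chord $a$ starts over $x$ in direction $e$, then the \emph{trivial half-strip} $u_a\in\MM(a)$ is
\begin{equation}\label{eq:strip}
(s,t)\mapsto(x+te,\ \phi(s)e),\qquad s\ge0,\quad 0\le t\le L(a),
\end{equation}
where $\phi'=\rho(\phi)$ and $\phi(0)=0$. Its boundary on $Q$ is the binormal chord $a$.

Let $\gamma$ be an arclength parametrization of $K$, and let $v_1,v_2$ be a positive real analytic orthonormal frame of the normal bundle. The complexification
\[
(z_1,z_2)\mapsto\gamma(z_1)+z_2^1v_1(z_1)+z_2^2v_2(z_1)
\]
gives holomorphic coordinates $(z_1,z_2)\in\C\times\C^2$ near $K$ in which
\begin{equation}\label{eq:coords}
Q=\R\times\R^2,\qquad L_K=\R\times i\R^2 .
\end{equation}
On $L_K$ we have $z_2=-ip$. We write $u=(u_1,u_2)$ in these coordinates.

\begin{lemma}\label{lem:local}
Suppose that $u(t)\in K$ for some $t\in\R$. Then near $t$
\[
u_2=c\,(z-t)^{k/2}\,w
\]
for an integer $k\ge1$ and $c\in\{1,-i\}$. Here $u_1$ and $w$ are holomorphic at $t$ and real on $\R$, and $w(t)\neq0$.
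\end{lemma}

\begin{proof}
The function $u_1$ and all products of two components of $u_2$ are real on $\R$, so they extend holomorphically by reflection. On $\R$ the bilinear square $u_2\cdot u_2$ equals $\pm|u_2|^2$. It does not vanish identically near $t$. Otherwise the set of points of $\R$ with a neighborhood in $\R$ mapped to $K$ would be nonempty, open and closed, contradicting the behavior at $\infty$.

Let $k$ be its order of vanishing, and choose $c$ so that $w=c^{-1}(z-t)^{-k/2}u_2$ has $w\cdot w>0$ at $t$. Then $w$ is real on both sides of $t$. The products of its components are meromorphic at $t$ and bounded along $\R$, hence holomorphic. So $w$ is bounded, and it extends by reflection.
\end{proof}

We call $k$ the \emph{order} of the point $t$. A point of order two is a crossing, with normal velocity $w(t)$. At a point of order one the boundary switches between $L_K$ and $Q$, and the direction of $u_2$ is multiplied by $-i$ from left to right. Since $z_2=-ip$ on $L_K$, this is exactly the switching rule for broken strings, in the parameter $\pm\sqrt{|z-t|}$.

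A disk is \emph{simple} if all its boundary points on $K$ have order one. The boundary of a simple disk, closed up by capping paths, is a generic broken string. We write $\la u\ra$ for its value in $\CC^r$, for any $r$ larger than the lengths of its $Q$-strings.

\subsection{Moduli spaces of dimension zero and one}

The next two propositions are proved in Sections~\ref{sec:disks} and~\ref{sec:compact}. The identities for $\la u\ra$ hold in $\CC^r$ whenever $r$ exceeds the supremum of the lengths of the $Q$-strings involved.

\begin{prop}\label{prop:moduli}
\leavevmode
\begin{enumerate}
\item If $|a|=0$, then $\MM(a)$ is a finite set of simple disks, each with a sign.
\item If $|b|=1$, then $\MM(b)$ is an oriented graph with finitely many edges, which may be circles or have open ends. The edges consist of simple disks. A vertex is a disk whose boundary $\bs$ is generic except for one crossing. Three edges meet there, and on them $\la u\ra$ equals $\la\bs_-\ra$, $\la\bs_+\ra$ and $\la\bs_\vee\ra$. Either the first is incoming and the other two are outgoing, or the reverse.
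\item The open ends of $\MM(b)$ correspond bijectively to the tuples $(v;u^1,\dots,u^m)$ with $v$ as in \eqref{eq:diff} and $u^i\in\MM(a_i)$. Near such an end,
\[
\la u\ra=g_0\la u^1\ra g_1\cdots\la u^m\ra g_m .
\]
The end has sign $\sgn(v)\prod_i\sgn(u^i)$, up to a factor $\pm1$ that depends only on $b$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:length}
Let $|a|\le1$. Outside any neighborhood of $u_a$ in $\MM(a)$, the lengths of all $Q$-strings are bounded by a constant less than $L(a)$. If $|a|=1$, then the $Q$-strings of the disks near $u_a$ form a descending family at $a$.
\end{prop}

We define $\Phi$ to be the identity on $\Z G$, and for $|a|=0$ we put
\[
\Phi(a)=\sum_{u\in\MM(a)}\sgn(u)\,\la u\ra .
\]
Under Lemma~\ref{lem:cords}, this is the signed sum of the boundaries of the disks at $a$. It is the count in Theorem~\ref{thm:main}.

\section{Proof of the isomorphism in degree zero}\label{sec:iso}

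Let $H^r$ be the ring generated by $\Z G$ and the degree zero chords of length less than $r$, modulo the elements $\p b$ with $|b|=1$ and $L(b)<r$. By Proposition~\ref{prop:length}, $\Phi$ sends the generators of $H^r$ into $\CC^r$.

Fix $r\ge6\delta$. In what follows $\theta_0$ is small, and $\eps$ is small compared with it.

Let $a$ be a chord of degree zero and length $r$. Mark it so that $\la u_a\ra=[a]$. By Proposition~\ref{prop:length},
\begin{equation}\label{eq:gen}
\Phi(a)=\pm[a]+(\text{an element coming from }\CC^{r-\eps}).
\end{equation}

Let $b$ be a chord of degree one and length $r$. Let $\sigma_\theta$ be the descending family given by the disks $u_\theta$ near $u_b$, marked so that $\la u_\theta\ra=[\sigma_\theta]$. Remove the arc $|\theta|<\theta_0$ from $\MM(b)$. On the remaining graph all $Q$-strings have length bounded by a constant less than $r-\eps$, so $\la u\ra$ is defined in $\CC^{r-\eps}$. It is constant along each edge. By Proposition~\ref{prop:moduli}(2) and Lemma~\ref{lem:cords}, at each vertex the incoming values add up to the outgoing values. Hence the signed sum of the values at all ends is zero. By Proposition~\ref{prop:moduli}(3), this says that
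\begin{equation}\label{eq:rel}
\Phi(\p b)=\pm\bigl([\sigma_{\theta_0}]-[\sigma_{-\theta_0}]\bigr)\quad\text{in }\CC^{r-\eps}.
\end{equation}
The right side vanishes in $\CC^{r'}$ for all $r'>r$, by (C1). So $\Phi$ induces homomorphisms $\Phi^r\colon H^r\to\CC^r$ for all $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\le6\delta$ both $H^r$ and $\CC^r$ equal $\Z G$, by Lemma~\ref{lem:base}.

Now let $r\ge6\delta$, and suppose that $\Phi^{r'}$ is an isomorphism for all $r'<r$. Passing to the direct limit shows that $\Phi^r$ is one too. For small $\eps$, the ring $H^{r+\eps}$ arises from $H^{r-\eps}$ by freely adjoining the degree zero chords $a$ of length $r$, and by imposing $\p b=0$ for the degree one chords $b$ of length $r$. Proposition~\ref{prop:morse} describes $\CC^{r+\eps}$ in the same way. By \eqref{eq:rel}, the isomorphism $\Phi^{r-\eps}$ matches the new relations. By \eqref{eq:gen}, $\Phi$ matches the new generators up to an invertible triangular substitution. So $\Phi^{r+\eps}$ is an isomorphism for all small $\eps$.

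It follows that $\Phi^r$ is an isomorphism for every finite $r$. In the direct limit we obtain
\[
H_0^\cont(K)=H^\infty\cong\CC^\infty\cong H_0^\str(K).\qedhere
\]
\end{proof}

\section{Properties of holomorphic disks}\label{sec:disks}

\subsection{The square root chart}\label{ss:chart}

Let $u$ be a disk at $a$, and let $t_1<\dots<t_n$ be its boundary points on $K$, with orders $k_j$. Choose disjoint half-disks $\Delta_j$ around the $t_j$ on which Lemma~\ref{lem:local} holds with $w$ nowhere zero. Let $A_j\subset\Delta_j$ be a half-annulus along the curved edge. If $P_j$ is a monic real polynomial of degree $k_j$ close to $(z-t_j)^{k_j}$, then $\sqrt{P_j}$ is holomorphic and nowhere zero on $A_j$.

We take the following as unknowns. On each $\Delta_j$ the unknown is a pair $(u_1,w)$ that is real on $\R$. On the rest of $\HH$ and on the $A_j$ it is a map to $T^*Q$, with the same boundary and asymptotic conditions as $u$. On $A_j$ the two are matched by
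\begin{equation}\label{eq:chart}
u=\bigl(u_1,\ c_j\sqrt{P_j}\,w\bigr).
\end{equation}
This transition map is holomorphic and respects the boundary conditions. The unknowns are therefore sections of a bundle over $\HH$, and holomorphicity is an ordinary Cauchy--Riemann equation with a smooth totally real boundary condition.

The equation depends smoothly on $P_j$, \emph{whether or not its roots are real or distinct}. To see this, cut off $\sqrt{P_j/(z-t_j)^{k_j}}$ to a function $\psi$ on $\Delta_j$ that is unchanged on $A_j$, equal to $1$ near $t_j$, and real on $\R$. In terms of $\tilde w=\psi w$, the matching condition does not involve $P_j$, and the equation on $\Delta_j$ reads
\[
\bar\p u_1=0,\qquad \bar\p\tilde w=(\bar\p\psi/\psi)\,\tilde w .
\]
With the usual weighted Sobolev norms at the puncture, we thus get a smooth family of Fredholm sections over a fixed Banach manifold.

If all roots of the $P_j$ are real, then \eqref{eq:chart} makes sense on all of $\Delta_j$. A solution near $u$ is then a disk whose boundary points on $K$ are these roots, with their multiplicities as orders. The next lemma gives the converse.

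\begin{lemma}\label{lem:hurwitz}
Suppose that disks $u^\nu$ converge to $u$ uniformly on $\Delta_j$. For large $\nu$, the sum of the orders of $u^\nu$ in $\Delta_j$ is at most $k_j$ and has the parity of $k_j$. If it equals $k_j$, then $u^\nu$ has the form \eqref{eq:chart}, and the data $(P_j,u_1,w)$ of $u^\nu$ converge to those of $u$.
\end{lemma}

\begin{proof}
After reflection, $u_2^\nu\cdot u_2^\nu$ converges to $u_2\cdot u_2$ on a full disk. So it has $k_j$ zeros there, which converge to $t_j$, and the nonreal ones occur in pairs. If all are real, let $P^\nu$ be the monic polynomial with these zeros. By Lemma~\ref{lem:local}, $w^\nu=u_2^\nu/(c_j\sqrt{P^\nu})$ is holomorphic and real on $\R$. It converges on $A_j$, and hence on $\Delta_j$ by reflection and the maximum principle.
\end{proof}

The moduli space of disks with orders $k_1,\dots,k_n$ is obtained by taking $P_j=(z-t_j)^{k_j}$ with the $t_j$ variable, and dividing by the affine group. By \cite[Theorem A.1]{CEL}, its expected dimension is
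\begin{equation}\label{eq:dim}
|a|-\sum_j(k_j-1).
\end{equation}
In the present terms, each factor $\sqrt{P_j}$ lowers the Maslov index by $k_j$, and each $t_j$ adds one parameter.

\subsection{Length estimates}

For admissible $J$, the form $u^*d\alpha$ is nonnegative, and it vanishes exactly where $\pi_\xi du=0$. Let $E(u)$ be its integral over $\{p\ne0\}$.

\begin{lemma}\label{lem:stokes}
The total length of the $Q$-strings of a disk $u$ at $a$ is at most $L(a)-E(u)$. If $E(u)=0$, then $u=u_a$.
\end{lemma}

\begin{proof}
Let $\chi$ be a nondecreasing function of $|p|$ that vanishes near $0$ and equals $1$ for $|p|\ge\eps$, where $\eps$ is small. The form $\chi\alpha$ vanishes on $L_K\cup Q$. In conformal coordinates $(s,t)$, Stokes' theorem gives
\[
L(a)=\int\chi\,u^*d\alpha+\int\chi'(|p|)\,\bigl|\nabla|p|\bigr|^2\,ds\,dt .
\]
The first term tends to $E(u)$ as $\eps\to0$. Along a $Q$-string $\{s=0\}$ we have $p=s\,q_t+O(s^2)$. So on a compact arc where $q_t\ne0$, the inner integral in the second term is at least $|q_t|-o(1)$. This proves the inequality.

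The plane $\Pi=\{(x+te,\,t'e):t,t'\in\R\}$ containing \eqref{eq:strip} is a holomorphic curve. If $E(u)=0$, then $\pi_\xi du=0$, so $u$ lies in $\Pi$ near the puncture. By unique continuation it lies in $\Pi$ everywhere. Now $\Pi\cap(L_K\cup Q)$ consists of the line $t'=0$ and finitely many lines $t=\mathrm{const}$. All complementary regions are unbounded, so the degree of $u$ over each can be read off at the puncture. It is one over the half-strip and zero elsewhere. Hence $u=u_a$.
\end{proof}

\begin{lemma}\label{lem:trivial}
For every admissible $J$, the trivial half-strip $u_a$ is cut out transversely. On each nonzero tangent vector to $\MM(a)$ at $u_a$, the second variation of the length of the $Q$-string is negative.
\end{lemma}

\begin{proof}
Use the affine group to fix the two switches. The linearized operator then has index $|a|$. An element of its kernel is a vector field $(\dot q,\dot p)$ along \eqref{eq:strip}. It is smooth up to the corners, since $\sqrt{z-t_j}$ is a smooth coordinate there. Let $X$ and $Y$ be the components of $\dot q$ and $\dot p/\phi(s)$ perpendicular to $e$. They decay exponentially as $s\to\infty$.

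Linearizing $\pi_\xi u_t=J\pi_\xi u_s$ gives
\[
(X_t-Y,\,Y_t)=J(X_s,Y_s).
\]
At $s=0$ we have $\dot p=0$ and $\dot p_s=\dot q_t$, so $Y=X_t$. At $t=0$ and $t=L:=L(a)$, the vector $X$ is a multiple of $\gamma'$, and $Y\cdot\gamma'=-(X\cdot\gamma')(e\cdot\gamma'')$. Put
\[
I(s)=\int_0^L\bigl(2Y\cdot X_t-|Y|^2\bigr)\,dt+\Bigl[(e\cdot\gamma'')|X|^2\Bigr]_{t=0}^{t=L}.
\]
When we differentiate and integrate by parts, the boundary terms cancel, and
\begin{align*}
I'(s)&=2\int_0^L\bigl(Y_s\cdot(X_t-Y)-Y_t\cdot X_s\bigr)\,dt\\
&=2\int_0^Ld\alpha\bigl((X_s,Y_s),J(X_s,Y_s)\bigr)\,dt\ \ge\ 0 .
\end{align*}
Since $I(\infty)=0$, we get $I(0)<0$ unless $X=Y=0$. In the latter case the kernel element is a bounded holomorphic vector field on the half-strip, tangent to all three sides. By reflection it is constant, and hence zero.

Finally,
\[
I(0)=\int_0^L|X_t|^2dt+\bigl[(e\cdot\gamma'')|X|^2\bigr]_0^L
\]
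is the second variation of length. It is at least the Hessian of the distance function on $K\times K$, evaluated on the endpoint values of $X$. So the kernel injects into a subspace on which this Hessian is negative definite. Its dimension is therefore at most $\ind(a)=|a|$, and the operator is onto.
\end{proof}

\subsection{Transversality}

\begin{lemma}\label{lem:regular}
Regular admissible almost complex structures exist.
\end{lemma}

\begin{proof}
We vary $J_\rho|_\xi$ by dilation invariant perturbations that have bounded support in $q$ and vanish along the Reeb chords, cutting them off between $|p|=1$ and $|p|=\frac12$. Trivial half-strips are covered by Lemma~\ref{lem:trivial}. Let $u$ be any other disk at $a$, or a nontrivial disk in $\R\times S^*Q$ with positive puncture $a$. By the Sard--Smale theorem, it suffices to show that a cokernel element $\eta$ that annihilates all perturbations is zero.

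Let $\bar u$ be the projection of $u$ to $S^*Q$. For a disk in $T^*Q$ we restrict it to $\{|p|\ge\frac12\}$. For large $C$, the set $\Omega=u^{-1}\{|p|>C\}$ is a neighborhood of the puncture on which $u$ is a graph over the trivial strip. As in Lemma~\ref{lem:stokes}, $u$ is not contained in $\Pi$. So its interior intersections with $\Pi$ are isolated, and so are the interior zeros of $\pi_\xi du$ in $\Omega$. Hence some interior point of the chord $a$ has a neighborhood $O\subset S^*Q$ with $\bar u^{-1}(O)\subset\Omega$.

The points of $\bar u^{-1}(O)$ that share their image with another point form a meagre set. Otherwise Baire's theorem gives disjoint open subsets of $\Omega$, on which $\pi_\xi du\ne0$, and a diffeomorphism $h$ between them with $\bar u\circ h=\bar u$. Since $\pi_\xi du$ is complex linear, $h$ is holomorphic. Along $u$ the form $\alpha$ determines $d\log|p|$, so $u\circ h$ is a dilate of $u$, by a factor different from $1$. By unique continuation the graph is then periodic under this dilation. As it converges to the trivial strip, it is the trivial strip, a contradiction.

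We thus find an open set $V\subset\Omega$ on which $\pi_\xi du\ne0$, $\bar u\notin a$, and $\bar u^{-1}(\bar u(z))=\{z\}$. Perturbations supported near $\bar u(V)$ show that the $\xi$-component of $\eta$ vanishes on $V$. Next apply the linearized operator to a section $X$ of $\xi$ supported in $V$. The component of the result complementary to $\xi$ is $\bigl(-d\alpha(X,u_t),\,d\alpha(X,u_s)\bigr)$. This takes arbitrary values, because $\pi_\xi u_s$ and $\pi_\xi u_t$ are independent. So $\eta$ vanishes on $V$, and by unique continuation it vanishes everywhere.
\end{proof}

\section{Compactification of moduli spaces and orientations}\label{sec:compact}

\subsection{Compactness}

Where $J=J_\rho$, each linear function $l$ of $q$ satisfies $\operatorname{div}(\rho\,\nabla l)=0$ along a disk, with Neumann conditions on the $Q$-strings. By the maximum principle, all disks stay over a fixed ball in $Q$. The Reeb chords are nondegenerate, and there are no closed Reeb orbits. Near $K$ the structure $J$ is integrable, with the normal form \eqref{eq:coords}. The form $p\,dq$ vanishes on $L_K\cup Q$, so the energy of a disk at $a$ is bounded in terms of $L(a)$. Under these hypotheses the following holds.

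\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{CEL}}]\label{thm:compact}
The number of boundary points on $K$ of a disk at $a$ is uniformly bounded. Every sequence of disks at $a$ has a subsequence that converges to a holomorphic building in the sense of \cite{BEHWZ}. The points on $K$ are not treated as punctures, and the convergence is locally uniform across them.
\end{theorem}

By Stokes' theorem every nonconstant component of the limit has a positive puncture, so there are no bubbles. The limit is either a disk at $a$, or a tree of disks in $\R\times S^*Q$ with disks in $T^*Q$ attached at its lowest punctures.

\subsection{Orientations and gluing at Reeb chords}\label{ss:orient}

With the switches held fixed, the linearization at a simple disk is a Cauchy--Riemann operator $D_u$ on a bundle pair $(\EE,\FF)$ over $\HH$. Along the strings, $\FF$ is $TQ$ or $TL_K$. At a switch these are glued from left to right by the identity on $TK$ and by $-i$ on the normal plane. Under the identification of $L_K$ with the interior of $N$, this gluing map is the identity at a switch from $Q$ to $N$, and rotation by $\pi$ about $K$ at a switch from $N$ to $Q$. We lift the first to the identity of the spin group, and the second to the positive half-turn. This gives $\FF$ a spin structure.

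The line $\det D_u$ is now oriented in the usual way \cite{FOOO,EESor,Ka}. One attaches the capping operator at the puncture and trivializes $\FF$ according to its spin structure. One then deforms the problem to the trivial pair $(\C^3,\R^3)$ with a sphere attached at an interior point, and combines the orientation of $\R^3$ with the complex orientation for the sphere. We orient the moduli space by $\det D_u$, by $\p_{t_1}\wedge\dots\wedge\p_{t_{2\ell}}$, and by a fixed orientation of the affine group.

We use the standard gluing theorem at nondegenerate Reeb chords. It is the result by which an exact spin filling defines an augmentation; see \cite{E,EHK,EL} and, for the signs, \cite[Theorem 2.5]{Ka}.

\begin{theorem}\label{thm:glue}
Let $v$ be as in \eqref{eq:diff}, and let $u^1,\dots,u^m$ be transversely cut out rigid disks at $a_1,\dots,a_m$, with smooth spin boundary conditions. Then the disks close to the building $(v;u^1,\dots,u^m)$ form one open end of the one-dimensional moduli space at $b$. This end has sign $\sgn(v)\prod_i\sgn(u^i)$, up to a factor $\pm1$ that depends only on $b$.
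\end{theorem}

The references state this for an embedded filling. Its proof is local to the necks: elsewhere it uses only that the pieces are regular solutions of Cauchy--Riemann problems with smooth totally real boundary conditions, and the sign is computed from the linearized operators and spin structures. It therefore applies to the problems of Section~\ref{ss:chart}, which differ from the standard one only on half-disks away from the puncture. The positions of the switches are additional parameters. Each $u^i$ has an even number of them, so they contribute no signs.

\subsection{Colliding switches}

\begin{lemma}\label{lem:vertex}
Let $|b|=1$, and let $u\in\MM(b)$ have a point of order two. Then a neighborhood of $u$ in $\MM(b)$ consists of three edges as in Proposition~\ref{prop:moduli}(2). This may require multiplying the orientations of all disks with $2\ell$ switches by $(-1)^\ell$, once and for all.
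\end{lemma}

\begin{proof}
By \eqref{eq:dim}, all other boundary points on $K$ have order one. Place the crossing at $z=0$, so that $u_2=czw$ on a half-disk $\Delta$. We compare two problems. In both, the other switches are variable, and we fix a slice for the affine group by conditions away from $\Delta$.
\begin{itemize}
\item[(I)] Treat $0$ as an ordinary boundary point. The linearization $D$ has index $1$.
\item[(II)] Use the chart \eqref{eq:chart} on $\Delta$ with $P=(z-t)^2-\kappa$. Let $D'$ be the linearization with $t$ and $\kappa$ held fixed at $0$.
\end{itemize}
Both operators are the standard $\bar\p$ near $0$. So their kernels, cokernels and determinant lines can be computed from variations that are holomorphic near $0$.

The variations in the domain of $D'$ have $\dot u_2=cz\dot w$. They form the kernel of the map
\[
\mathrm{ev}\colon\dot u\mapsto c^{-1}\dot u_2(0)\in\R^2
\]
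on the domain of $D$. Varying $t$ adds a variation with $\mathrm{ev}=-w(0)$. Thus the linearization $D''$ of (II) with only $\kappa$ fixed is the restriction of $D$ to $\mathrm{ev}^{-1}(\R\,w(0))$. It is also the linearization for the zero-dimensional moduli space of disks with a crossing, so it is invertible. This has two consequences.

First, $D$ is onto, and a generator of its kernel has $\mathrm{ev}\notin\R\,w(0)$. So the solutions of (I) near $u$ form an arc, along which the boundary passes transversally through $K$ between $\bs_-$ and $\bs_+$. This gives two of the edges.

Second, the implicit function theorem gives exactly one solution of (II) near $u$ for each small $\kappa$. For $\kappa>0$ it is a simple disk with two new switches at $t\pm\sqrt\kappa$. Between them $\sqrt P=i\sqrt{\kappa-(z-t)^2}$. The new string is therefore a short $N$-string in direction close to $-w(0)$ if $c=1$, and a short $Q$-string in direction close to $w(0)$ if $c=-i$. On the rest of $\Delta\cap\R$ the normal direction stays close to $-w(0)$ on the left and to $w(0)$ on the right. Outside $\Delta$ the boundary converges to that of $u$ as $\kappa\to0$. Since trimming does not change symbols, the value on this third edge is $\la\bs_\vee\ra$.

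By Lemma~\ref{lem:hurwitz}, the orders of a nearby disk in $\Delta$ add up to $0$ or $2$. In the first case it solves (I), and in the second it solves (II) with $\kappa\ge0$. So there are no other disks near $u$.

It remains to compare orientations. The two new switches are of opposite kinds. Hence for $c=1$ and for $c=-i$ alike, the spin structure of (II) is that of (I), reglued at $0$ by the positive half-turn of $\R^2$. The map $\mathrm{ev}$ gives an isomorphism
\[
\det D\cong\det D'\otimes\Lambda^2\R^2 .
\]
Let $\varsigma=\pm1$ be its sign with respect to the orientations of Section~\ref{ss:orient}. The capping and the deformation used there can be carried out without changing anything near $0$. So $\varsigma$ is the sign that one gets for the trivial pair $(\C^3,\R^3)$, and it does not depend on $u$ or on $c$.

The two new switch parameters are adjacent, and their wedge product is a positive multiple of $\p_t\wedge\p_\kappa$. Choose $n$ so that $(-w(0),n)$ is a positive basis of $\R^2$. Then (I) is oriented by $\varsigma\det D'\otimes(-w(0)\wedge n)$, and (II) by $\det D'\otimes(\p_t\wedge\p_\kappa)$. Recall that $\p_t$ corresponds to $-w(0)$, and cancel the common factor $\det D''$. We find that $\p_\kappa$ is positive on the third edge exactly when the positive direction on the arc (I) has $\mathrm{ev}$ on the side of $\varsigma n$. The side of $n$ is that of $\bs_+$.

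If $\varsigma=1$, the third edge is therefore outgoing exactly when the arc runs from $\bs_-$ to $\bs_+$, as claimed. If $\varsigma=-1$, multiply all orientations by $(-1)^\ell$. This does not affect Theorem~\ref{thm:glue}, because $\ell$ is additive under gluing.
\end{proof}

\subsection{Proofs of the structure results}

\begin{proof}[Proof of Proposition~\ref{prop:moduli}]
By \eqref{eq:dim}, every disk at a chord of degree zero is simple, and a disk at a chord of degree one is simple except for at most one crossing. By Lemma~\ref{lem:hurwitz}, all disks near a simple disk are simple and lie in its chart.

Each nontrivial disk in $\R\times S^*Q$ lowers the total degree by at least one, and no chord has negative degree. So in Theorem~\ref{thm:compact} there is no breaking if $|a|=0$. Then $\MM(a)$ is compact and discrete, which proves (1).

If $|b|=1$, the only possible broken limits are the buildings in (3). The space $\MM(b)$ is an oriented one-manifold near each simple disk, and Lemma~\ref{lem:vertex} describes it near the remaining disks. By Lemma~\ref{lem:hurwitz} and Theorem~\ref{thm:glue}, it has exactly one end at each building, with the stated sign. Adding the buildings makes it compact, so there are finitely many edges. At an end, the $Q$-strings converge to those of the $u^i$, and the $N$-strings converge in $N$ to concatenations of $N$-strings of the $u^i$ and boundary arcs of $v$. This gives the formula for $\la u\ra$.
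\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
By Lemma~\ref{lem:stokes}, for the first claim it suffices to show that $E$ is bounded away from zero outside any neighborhood of $u_a$. Suppose that $E(u^\nu)\to0$, and pass to a limit building. The integrand is nonnegative and the convergence is smooth away from $Q$, so every component of the limit has $E=0$. Nontrivial disks in $\R\times S^*Q$ have $E>0$. The limit is therefore a single disk, which is $u_a$ by Lemma~\ref{lem:stokes}.

If $|a|=1$, then by Lemma~\ref{lem:trivial} the disks near $u_a$ form a smooth curve $u_\theta$. Since $a$ is a critical point of length, their $Q$-strings have length
\[
L(a)+\tfrac12I(0)\,\theta^2+o(\theta^2),\qquad I(0)<0 .
\]
So they form a descending family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Abbondandolo and M.~Schwarz, On the Floer homology of cotangent bundles, \emph{Comm. Pure Appl. Math.} 59 (2006), 254--316.

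\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, Compactness results in symplectic field theory, \emph{Geom. Topol.} 7 (2003), 799--888.

\bibitem{CEL} K.~Cieliebak, T.~Ekholm and J.~Latschev, Compactness for holomorphic curves with switching Lagrangian boundary conditions, \emph{J. Symplectic Geom.} 8 (2010), 267--298.

\bibitem{CELN} K.~Cieliebak, T.~Ekholm, J.~Latschev and L.~Ng, Knot contact homology, string topology, and the cord algebra, \emph{J. \'Ec. polytech. Math.} 4 (2017), 661--780; arXiv:1601.02167.

\bibitem{CL} K.~Cieliebak and J.~Latschev, The role of string topology in symplectic field theory, in \emph{New perspectives and challenges in symplectic field theory}, CRM Proc. Lecture Notes 49, Amer. Math. Soc., 2009, 113--146.

\bibitem{DR1} G.~Dimitroglou Rizell, Legendrian ambient surgery and Legendrian contact homology, \emph{J. Symplectic Geom.} 14 (2016), 811--901.

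\bibitem{DR2} G.~Dimitroglou Rizell, Lifting pseudo-holomorphic polygons to the symplectisation of $P\times\R$ and applications, \emph{Quantum Topol.} 7 (2016), 29--105.

\bibitem{E} T.~Ekholm, Rational symplectic field theory over $\Z_2$ for exact Lagrangian cobordisms, \emph{J. Eur. Math. Soc.} 10 (2008), 641--704.

\bibitem{EENS} T.~Ekholm, J.~Etnyre, L.~Ng and M.~Sullivan, Knot contact homology, \emph{Geom. Topol.} 17 (2013), 975--1112.

\bibitem{EESor} T.~Ekholm, J.~Etnyre and M.~Sullivan, Orientations in Legendrian contact homology and exact Lagrangian immersions, \emph{Internat. J. Math.} 16 (2005), 453--532.

\bibitem{EES} T.~Ekholm, J.~Etnyre and M.~Sullivan, Legendrian contact homology in $P\times\R$, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3301--3335.

\bibitem{EHK} T.~Ekholm, K.~Honda and T.~K\'alm\'an, Legendrian knots and exact Lagrangian cobordisms, \emph{J. Eur. Math. Soc.} 18 (2016), 2627--2689.

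\bibitem{EL} T.~Ekholm and Y.~Lekili, Duality between Lagrangian and Legendrian invariants, \emph{Geom. Topol.} 27 (2023); arXiv:1701.01284.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem{Ka} C.~Karlsson, A note on coherent orientations for exact Lagrangian cobordisms, \emph{Quantum Topol.} 11 (2020); arXiv:1707.04219.

\bibitem{Ng1} L.~Ng, Knot and braid invariants from contact homology II, \emph{Geom. Topol.} 9 (2005), 1603--1637.

\bibitem{Ng2} L.~Ng, Framed knot contact homology, \emph{Duke Math. J.} 141 (2008), 365--406.

\bibitem{Ok} Y.~Okamoto, Legendrian non-isotopic unit conormal bundles in high dimensions, arXiv:2410.15936.

\bibitem{OP} Y.~Okamoto and M.~Poppr, Non-contractible loops of Legendrian tori from families of knots, arXiv:2602.11538.

\bibitem{Pe} A.~Petrak, Definition of the cord algebra of knots using Morse theory, arXiv:1904.12714.

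\bibitem{Po} M.~Poppr, A cord algebra for tori in three-space, arXiv:2604.14464.

\bibitem{W} C.~Wendl, Lectures on symplectic field theory, arXiv:1612.01009, Lecture 8.

\end{thebibliography}

\end{document}
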